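\documentclass[acmsmall,nonacm,screen]{acmart}

\AtEndPreamble{%
  \theoremstyle{acmdefinition}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{assumption}[theorem]{Assumption}
}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\val}{\mathsf{v}}
\newcommand{\com}{\mathsf{c}}
\newcommand{\Sv}{\Sigma_\val}
\newcommand{\Sc}{\Sigma_\com}
\newcommand{\Ss}{\Sigma^\star}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\subst}{\mathsf{subst}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\appr}{\sqsubseteq}
\newcommand{\brks}[1]{\langle #1\rangle}
\newcommand{\cpr}[2]{[\,#1\mid #2\,]}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bfseries\sffamily #1.}}

\begin{document}

\title{Big Steps by Uniqueness of Structural Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

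\begin{abstract}
Goncharov, Partow and Tsampas proved that \emph{small-step} and \emph{big-step} semantics agree for every strongly separated abstract higher-order GSOS law whose monad and distributive law are $\omega$-continuous. Their proof obtains two inequalities by separate inductions over fixpoint approximants, one of which approximates the one-step semantics itself. We give a simpler proof under the same hypotheses. Once its outer recursive call is frozen, the big-step equation is a structural recursion, and so has only one solution. It follows, with no appeal to order or continuity, that big-step evaluation is unchanged by a small step. This invariance and its counterpart for multi-step evaluation both come from one commutation lemma in the Kleisli category, after which each inequality takes one line. The proof also covers languages with variable binders.
\end{abstract}

\maketitle

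\section{Introduction}

A language can be specified by rules for single reductions $p\to p'$, in the \emph{small-step} style, or by rules for complete evaluations $p\Downarrow w$, in the \emph{big-step} style. When both are given, one wants to know that
\begin{equation}\label{eq:star}\tag{$\star$}
p\Downarrow w\iff p\to^\star w
\end{equation}
for all programs $p$ and values $w$. Goncharov, Partow and Tsampas~\cite{GPT25} proved this once for a large class of languages. They start from a \emph{strongly separated} higher-order GSOS law on a distributive category, with effects in an $\omega$-continuous monad. From the law they construct a multi-step evaluator $\hat\beta$ and a big-step evaluator~$\hat\zeta$. Their main theorem~\cite[Theorem~5.4]{GPT25} is the equation $\hat\zeta=\hat\beta$.

The original proof has one lemma for each inequality. Each of the two lemmas makes its own case distinction, unfolds the strong separation condition, and runs an induction over Kleene approximants. For $\hat\beta\appr\hat\zeta$, these are approximants of the \emph{one-step} semantics, which is first recast as a least fixpoint for this purpose.

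Our aim is to prove the same theorem with less. The big-step equation contains two recursive calls: an inner one on the strict arguments of a term, and an outer one on the result of contracting it. Only the outer call fails to be structural. If we regard that call as a fixed operation, the equation has a unique solution by initiality of the syntax. Both $\hat\zeta$ and ``one small step, then $\hat\zeta$'' are solutions, so they are equal.

The paper contains the following.
\begin{itemize}
\item We prove one commutation lemma that serves both evaluators (Lemma~\ref{lem:comm}). Strong separation is unfolded once, and the case distinction is made once.
\item We show by uniqueness that \emph{every} solution of the big-step equation, over an arbitrary monad, is invariant under small steps (Proposition~\ref{pro:inv}). The one-step semantics is never approximated.
\item We deduce $\hat\zeta=\hat\beta$ in the generality of~\cite{GPT25} (Theorem~\ref{the:main}), and likewise with variable binders (Theorem~\ref{the:bind}).
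\end{itemize}
We take the definitions from~\cite{GPT25} but assume none of its lemmas. The background results used are Lambek's lemma and Kleene's fixpoint theorem.

\myparagraph{Related Work}
The framework of~\cite{GPT25} builds on higher-order abstract GSOS~\cite{GMSTU23}, which extends the work of Turi and Plotkin~\cite{TP97}. Strong separation is an abstract form of the patience rules of Bloom~\cite{Bloom95} and van Glabbeek~\cite{Glabbeek11}. The proof in~\cite{GPT25} is the only earlier proof of the theorem that we know, and we retain parts of it. Lemma~\ref{lem:xi} is essentially its Lemma~4.2, with a short calculation in place of a diagram chase. The equation of Lemma~\ref{lem:pat} is implicit in the proof of its Lemma~5.1, and our argument for $\hat\zeta\appr\hat\beta$ is a condensed form of that proof. What is new is the argument for the converse inequality, and the lemma that the two halves share.

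For individual languages, \eqref{eq:star} is traditionally proved by showing that reduction sequences lift to contexts and that a big step absorbs a preceding small step; see, e.g., Leroy~\cite{Leroy10}. Proposition~\ref{pro:inv} is an equational form of absorption. Replacing induction by the uniqueness of a fold is a familiar method, applied to program semantics by Hutton~\cite{Hutton98}; we use it for Meertens's paramorphisms~\cite{Meertens92}. Lifting a functor to a Kleisli category along a distributive law, and calculating there, is also standard~\cite{Mulry94,Fokkinga94,HJS07}. Other general translations between the two styles work with syntactic rules~\cite{Ciobaca13,BPM14} or Horn clauses~\cite{GHMLR26}, and do not address arbitrary categories and monads.

\section{Evaluation as Structural Recursion: Prelude}

\subsection{The Idea in the Call-by-Name \texorpdfstring{$\lambda$}{Lambda}-Calculus}\label{sec:idea}

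A closed $\lambda$-term is either a value $w=\lambda x.\,p$ or an application. Put $r(\lambda x.\,p,q)=p[q/x]$. The function $s$ that makes one step, and idles on values, is given by
\[
s(w)=w,\qquad s(w\,q)=r(w,q),\qquad s(p\,q)=s(p)\,q\quad\text{if $p$ is not a value.}
\]
Big-step evaluation is a partial function $z$ from terms to values with $z(w)=w$ and $z(p\,q)=z(r(z(p),q))$. Freeze the outer call by setting $a(w,q)=z(r(w,q))$. Then $z$ is the only partial function $k$ that satisfies the structural recursion
\[
k(w)=w,\qquad k(p\,q)=a(k(p),q).
\]
The function $p\mapsto z(s(p))$ satisfies it too. The first equation is clear. For the second, if $p$ is a value then $z(s(p\,q))=a(p,q)=a(z(s(p)),q)$, and otherwise $z(s(p\,q))=z(s(p)\,q)=a(z(s(p)),q)$. Hence $z(s(p))=z(p)$ for all $p$, which gives the right-to-left half of~\eqref{eq:star}. This argument carries over to the abstract setting with no additional ideas.

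\subsection{Categorical Setting}

We work in a distributive category $\CC$, write $g\cdot f$ for composition, and put $\nabla=[\id,\id]$.

\myparagraph{Syntax}
Fix functors $\Sv\colon\CC\to\CC$ of \emph{value formers} and $\Sc\colon\CC\times\CC\to\CC$ of \emph{computation formers}, and let $\Sigma X=\Sv X+\Sc(X,X)$. The first place of $\Sc$ holds the strict arguments and the second the lazy ones. Free $\Sigma$-algebras $\Ss X$ are assumed to exist, with structure $\iota=[\iota^\val,\iota^\com]$ and unit $u\colon X\to\Ss X$. For $h\colon X\to\Ss Y$, let $h^\star\colon\Ss X\to\Ss Y$ be the algebra morphism with $h^\star\cdot u=h$. We abbreviate
\[
A=\Ss 0,\qquad V=\Sv A,\qquad C=\Sc(A,A),\qquad M=\Ss A,\qquad m=\id_A^\star\colon M\to A.
\]
The initial algebra $A$ is the object of programs. By Lambek's lemma $\iota\colon V+C\to A$ is invertible, so it splits $A$ into values and computations. Initiality gives the usual principle of primitive recursion~\cite{Meertens92}.

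\begin{lemma}\label{lem:rec}
For any $p\colon V\to Z$ and $a\colon\Sc(A\times Z,A)\to Z$ there is exactly one $k\colon A\to Z$ with $k\cdot\iota^\val=p$ and $k\cdot\iota^\com=a\cdot\Sc(\brks{\id,k},\id)$.
\end{lemma}
\begin{proof}
Give $A\times Z$ the algebra structure $\brks{\iota\cdot\Sigma\fst,\,[p\cdot\Sv\fst,\,a\cdot\Sc(\id,\fst)]}$. Since $\fst$ is an algebra morphism, the unique algebra morphism $A\to A\times Z$ has the form $\brks{\id,k}$. The two equations say exactly that $\brks{\id,k}$ is an algebra morphism.
\end{proof}

\myparagraph{Monads and order}
Fix a monad $T$ on $\CC$ with unit $\eta$ and Kleisli extension $(-)^\sharp$. When $T$ is assumed to be \emph{$\omega$-continuous}~\cite{GSRJ18,GPT25}, we use only the following part of that notion:
\begin{itemize}
\item each $\CC(X,TY)$ is an $\omega$-cpo with least element $\bot$;
\item Kleisli composition and copairing are $\omega$-continuous, and in particular monotone;
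\item $f^\sharp\cdot\bot=\bot$ for all $f$.
\end{itemize}
The strength of $T$ plays no role, and we do not assume $\bot^\sharp\cdot f=\bot$. By Kleene's theorem, an $\omega$-continuous endomap $\Phi$ of a pointed $\omega$-cpo has a least fixpoint $\mu\Phi=\bigsqcup_n\Phi^n(\bot)$, and $\Phi(f)\appr f$ implies $\mu\Phi\appr f$.

\section{Strongly Separated Laws and Their Two Semantics}\label{sec:defs}

The definitions in this section are those of~\cite[Sections~3--5]{GPT25}. Fix a functor $D\colon\CC^{\mathrm{op}}\times\CC\to\CC$, describing the behaviour of values, and let $B(X,Y)=D(X,Y)+TY$.

\begin{definition}[Separated Law]
A \emph{separated abstract higher-order GSOS law} $(\rho^\val,\rho^\com,\chi)$ consists of families
\[
\rho^\val_X\colon\Sv X\to D(X,\Ss X),\qquad
\rho^\com_{X,Y}\colon\Sc(X\times B(X,Y),X)\to T\Ss(X+Y),
\]
dinatural in $X$ and natural in $Y$, and a distributive law, that is, a natural transformation $\chi_{X,Y}\colon\Sc(TX,Y)\to T\Sc(X,Y)$ such that for all $f\colon X\to TX'$,
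\begin{equation}\label{eq:dl}
\chi\cdot\Sc(\eta,\id)=\eta,\qquad
\chi\cdot\Sc(f^\sharp,\id)=(\chi\cdot\Sc(f,\id))^\sharp\cdot\chi.
\end{equation}
For $\omega$-continuous $T$, one calls $\chi$ \emph{$\omega$-continuous} if all the maps $f\mapsto\chi\cdot\Sc(f,\id)$ are.
\end{definition}

The restriction $\rho^{\com\val}=\rho^\com\cdot\Sc(\id\times\inl,\id)$ describes the rules whose strict arguments are all values. It inherits (di)naturality from $\rho^\com$. Thus for $h\colon X\to X'$ and $k\colon Y\to Y'$ we have
\begin{align}
D(\id,\Ss h)\cdot\rho^\val_X&=D(h,\id)\cdot\rho^\val_{X'}\cdot\Sv h,\label{eq:din-v}\\
T\Ss(\id+k)\cdot\rho^{\com\val}_{X,Y}&=\rho^{\com\val}_{X,Y'}\cdot\Sc(\id\times D(\id,k),\id),\label{eq:nat-c}\\
T\Ss(h+\id)\cdot\rho^{\com\val}_{X,Y}\cdot\Sc(\id\times D(h,\id),\id)&=\rho^{\com\val}_{X',Y}\cdot\Sc(h\times\id,h).\label{eq:din-c}
\end{align}

We keep the standing assumption of~\cite[Assumption~3.4]{GPT25}.

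\begin{assumption}\label{ass:compl}
There are a functor $\Theta\colon\CC^3\to\CC$ and a natural transformation $\theta\colon\Theta(X,Y,Z)\to\Sc(X+Y,Z)$ such that $\Sc(\inl,\id)$ and $\theta$ exhibit $\Sc(X+Y,Z)$ as a coproduct of $\Sc(X,Z)$ and $\Theta(X,Y,Z)$.
\end{assumption}

\begin{definition}[Strong Separation]
Consider the following morphisms out of $X\times D(X,Y)+X\times TY$, with codomains $X\times B(X,Y)$ and $T(X+Y)$ respectively:
\[
\delta=[\id\times\inl,\ \id\times\inr],\qquad \pi=[\eta\cdot\inl\cdot\fst,\ T\inr\cdot\snd].
\]
A separated law is \emph{strongly separated} if, on $\Theta(X\times D(X,Y),X\times TY,X)$,
\begin{equation}\label{eq:sep}
\rho^\com\cdot\Sc(\delta,\id)\cdot\theta
=T(\iota^\com\cdot\Sc(u,u))\cdot\chi\cdot\Sc(\pi,\inl)\cdot\theta.
\end{equation}
\end{definition}

\myparagraph{Small-step semantics}
Values behave according to $\gamma^\val=D(\id,m)\cdot\rho^\val_A\colon V\to D(A,A)$. Lemma~\ref{lem:rec}, with $p=\inl\cdot\gamma^\val$ and $a=\inr\cdot T\nabla^\star\cdot\rho^\com$, yields the operational model $\gamma\colon A\to B(A,A)$. Its computation part is $\gamma^\com=T\nabla^\star\cdot\rho^\com\cdot\Sc(\brks{\id,\gamma},\id)\colon C\to TA$. Thus $\gamma\cdot\iota=\gamma^\val+\gamma^\com$, and
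\begin{equation}\label{eq:gamma}
\gamma^\com\cdot\Sc(\iota,\id)=T\nabla^\star\cdot\rho^\com\cdot\Sc(\brks{\iota,\gamma^\val+\gamma^\com},\id).
\end{equation}
This is the equation that characterizes $\gamma^\com$ in~\cite{GPT25}, and it is all we use about $\gamma^\com$. For $\omega$-continuous $T$, \emph{multi-step evaluation} $\hat\beta\colon A\to TV$ is defined by
\begin{equation}\label{eq:beta}
\beta=\mu f.\,[\eta,f]^\sharp\cdot T\iota^{-1}\cdot\gamma^\com,\qquad
\hat\beta=[\eta,\beta]\cdot\iota^{-1}.
\end{equation}

\myparagraph{Big-step semantics}
The big-step rules derived from the law are the morphisms $\xi_X\colon\Sc(\Sv X,X)\to T\Ss X$ given by
\begin{equation}\label{eq:xi}
\xi_X=T\nabla^\star\cdot\rho^{\com\val}_{\Ss X,\Ss X}\cdot
\Sc\bigl(\brks{\iota^\val,\,D(\id,\id^\star)\cdot\rho^\val_{\Ss X}}\cdot\Sv u,\ u\bigr).
\end{equation}
They act on programs by $\bar\xi=Tm\cdot\xi_A\colon\Sc(V,A)\to TA$. For $\omega$-continuous $T$ and $\chi$, \emph{big-step evaluation} $\hat\zeta\colon A\to TV$ is
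\begin{equation}\label{eq:zeta}
\hat\zeta=\mu f.\,[\eta,\ f^\sharp\cdot\bar\xi^\sharp\cdot\chi\cdot\Sc(f,\id)]\cdot\iota^{-1}.
\end{equation}

\section{Small Steps and Big Steps in the Kleisli Category}\label{sec:kleisli}

From now on we fix a strongly separated law. Write $f\colon X\kto Y$ for $f\colon X\to TY$, and denote Kleisli composition and identities by $g\circ f=g^\sharp\cdot f$ and $1=\eta$. By~\eqref{eq:dl},
\[
FX=\Sc(X,A),\qquad Ff=\chi\cdot\Sc(f,\id)
\]
is a functor on the Kleisli category, with $FA=C$ and $F(\eta\cdot h)=\eta\cdot\Sc(h,\id)$. Put
\[
v=\eta\cdot\iota^\val\colon V\kto A,\qquad
c=\eta\cdot\iota^\com\colon FA\kto A,\qquad
t=\eta\cdot\Sc(\iota,\id)\cdot\theta\colon\Theta(V,C,A)\kto FA.
\]
Coproducts of $\CC$ remain coproducts in the Kleisli category. So $v$ and $c$ are coproduct injections, and we write $\cpr{f}{g}=[f,g]\cdot\iota^{-1}$ for their copairing. By Assumption~\ref{ass:compl} and invertibility of $\iota$, the morphisms $Fv$ and $t$ are coproduct injections as well. Informally, $Fv$ picks out the \emph{redexes}, whose strict arguments are all values, and $t$ picks out the other computations.

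As in Section~\ref{sec:idea}, we define one step and its restriction to redexes:
\[
s=\cpr{v}{\gamma^\com}\colon A\kto A,\qquad r=s\circ c\circ Fv\colon FV\kto A.
\]
We need two facts about the law, both obtained by unfolding definitions. The first says that the big-step rules contract a redex just as the small-step rules do.

\begin{lemma}\label{lem:xi}
$\bar\xi=r$.
\end{lemma}
\begin{proof}
Let $x=\iota^\val\cdot\Sv u\colon V\to M$, so that $m\cdot x=\iota^\val$. Put $Y=M$, $k=m$ and $d=D(\id,\id^\star)\cdot\rho^\val_M\cdot\Sv u$. Then
\begin{equation}\label{eq:shape}
\bar\xi=T[m,k]^\star\cdot\rho^{\com\val}_{M,Y}\cdot\Sc(\brks{x,d},u)
\qquad\text{and}\qquad
D(\id,k)\cdot d=D(m,\id)\cdot\gamma^\val.
\end{equation}
The first equation is~\eqref{eq:xi} combined with $m\cdot\nabla^\star=[m,m]^\star$. The second follows from $m\cdot\id^\star=m\cdot\Ss m$ and~\eqref{eq:din-v}:
\[
D(\id,m)\cdot d=D(\id,m\cdot\Ss m)\cdot\rho^\val_M\cdot\Sv u
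=D(m,m)\cdot\rho^\val_A\cdot\Sv(m\cdot u)=D(m,\id)\cdot\gamma^\val.
\]
Using only~\eqref{eq:shape} and $[m,k]^\star=\nabla^\star\cdot\Ss(m+\id)\cdot\Ss(\id+k)$, we now get
\begin{align*}
\bar\xi&=T\nabla^\star\cdot T\Ss(m+\id)\cdot\rho^{\com\val}_{M,A}\cdot\Sc(\brks{x,D(m,\id)\cdot\gamma^\val},u)&&\text{by \eqref{eq:nat-c}}\\
&=T\nabla^\star\cdot\rho^{\com\val}_{A,A}\cdot\Sc(\brks{\iota^\val,\gamma^\val},\id)&&\text{by \eqref{eq:din-c}}\\
&=\gamma^\com\cdot\Sc(\iota^\val,\id)&&\text{by \eqref{eq:gamma}},
\end{align*}
and the last expression is $r$.
\end{proof}

The second fact says that a computation other than a redex makes a step by making one in its strict arguments. This is the only place where~\eqref{eq:sep} is used.

\begin{lemma}\label{lem:pat}
$s\circ c\circ t=c\circ Fs\circ t$.
\end{lemma}
\begin{proof}
Let $e=\brks{\iota^\val,\gamma^\val}+\brks{\iota^\com,\gamma^\com}$. Then $\delta\cdot e=\brks{\iota,\gamma^\val+\gamma^\com}$ and $T\nabla\cdot\pi\cdot e=s\cdot\iota$. As $e$ is a sum of two morphisms, $\Sc(e,\id)\cdot\theta$ factors through $\theta$ by naturality, so~\eqref{eq:sep} applies to it. Since $\nabla^\star\cdot\iota^\com\cdot\Sc(u,u)=\iota^\com\cdot\Sc(\nabla,\nabla)$, we obtain
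\begin{align*}
s\circ c\circ t
&=T\nabla^\star\cdot\rho^\com\cdot\Sc(\delta\cdot e,\id)\cdot\theta&&\text{by \eqref{eq:gamma}}\\
&=T(\iota^\com\cdot\Sc(\nabla,\nabla))\cdot\chi\cdot\Sc(\pi\cdot e,\inl)\cdot\theta&&\text{by \eqref{eq:sep}}\\
&=T\iota^\com\cdot\chi\cdot\Sc(s\cdot\iota,\id)\cdot\theta&&\text{by naturality of $\chi$},
\end{align*}
and the last expression is $c\circ Fs\circ t$.
\end{proof}

\section{Equivalence of Small-Step and Big-Step, by Uniqueness}\label{sec:main}

Suppose that $f$ cannot tell a redex from its contractum. Then it cannot tell a step of a computation from a step of its strict arguments.

\begin{lemma}[Commutation]\label{lem:comm}
If $f\colon A\kto Z$ satisfies $f\circ c\circ Fv=f\circ r$, then $f\circ s\circ c=f\circ c\circ Fs$.
\end{lemma}
\begin{proof}
We compare the two sides on the coproduct injections $t$ and $Fv$. They agree on $t$ by Lemma~\ref{lem:pat}. They agree on $Fv$ because $s\circ v=v$:
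\[
f\circ s\circ c\circ Fv=f\circ r=f\circ c\circ Fv=f\circ c\circ Fs\circ Fv.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:xi}, the map whose least fixpoint is taken in~\eqref{eq:zeta} is
\[
\Phi(f)=\cpr{1}{f\circ r\circ Ff}\qquad(f\colon A\kto V).
\]
We now repeat the argument of Section~\ref{sec:idea}. No order on $T$ is needed for it.

\begin{proposition}\label{pro:inv}
If $\Phi(f)=f$, then $f\circ s=f$.
\end{proposition}
\begin{proof}
Put $a=f\circ r$. The hypothesis says that $k=f$ solves
\begin{equation}\label{eq:frozen}
k\circ v=1,\qquad k\circ c=a\circ Fk.
\end{equation}
In particular $f\circ c\circ Fv=a\circ F(f\circ v)=f\circ r$, so Lemma~\ref{lem:comm} gives
\[
(f\circ s)\circ c=f\circ c\circ Fs=a\circ F(f\circ s).
\]
Also $(f\circ s)\circ v=f\circ v=1$. Hence $k=f\circ s$ solves~\eqref{eq:frozen} too. But~\eqref{eq:frozen} has only one solution, by Lemma~\ref{lem:rec} applied to $\eta\colon V\to TV$ and $a^\sharp\cdot\chi\cdot\Sc(\snd,\id)$.
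\end{proof}

This brings us to the theorem of Goncharov, Partow and Tsampas.

\begin{theorem}\label{the:main}
For every strongly separated abstract higher-order GSOS law with $\omega$-continuous $T$ and~$\chi$, we have $\hat\zeta=\hat\beta$.
\end{theorem}
\begin{proof}
By~\eqref{eq:beta}, $\hat\beta=\cpr{1}{\mu\Psi}$ where $\Psi(f)=\cpr{1}{f}\circ\gamma^\com$. The definition of $s$ gives $\cpr{1}{f}\circ s=\cpr{1}{\Psi(f)}$. Applying this to $\mu\Psi$ and to its Kleene chain, we find
\begin{equation}\label{eq:chain}
\hat\beta\circ s=\hat\beta\qquad\text{and}\qquad
\hat\beta=\bigsqcup\nolimits_n b\circ s^n,\quad\text{where } b=\cpr{1}{\bot}.
\end{equation}

\smallskip\noindent\emph{The inequality $\hat\beta\appr\hat\zeta$.}
We have $b\appr\Phi(\hat\zeta)=\hat\zeta$. By Proposition~\ref{pro:inv}, every member of the chain in~\eqref{eq:chain} therefore satisfies
\[
b\circ s^n\appr\hat\zeta\circ s^n=\hat\zeta.
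\]

\smallskip\noindent\emph{The inequality $\hat\zeta\appr\hat\beta$.}
From $\hat\beta\circ s=\hat\beta$ we get $\hat\beta\circ r=\hat\beta\circ c\circ Fv=\beta\circ Fv$. So Lemma~\ref{lem:comm} applies to $\hat\beta$ and gives $\beta=\beta\circ Fs$. Moreover $v\circ b=\cpr{v}{\bot}\appr\cpr{v}{c}=1$, so $\beta\circ F(v\circ b)\appr\beta$. By~\eqref{eq:chain} and continuity of $F$,
\[
\hat\beta\circ r\circ F\hat\beta
=\beta\circ F(v\circ\hat\beta)
=\bigsqcup\nolimits_n\beta\circ F(v\circ b)\circ(Fs)^n
\appr\bigsqcup\nolimits_n\beta\circ(Fs)^n=\beta.
\]
Hence $\Phi(\hat\beta)\appr\cpr{1}{\beta}=\hat\beta$, and so $\hat\zeta=\mu\Phi\appr\hat\beta$.
\end{proof}

\begin{remark}
Proposition~\ref{pro:inv} takes the place of~\cite[Lemma~5.2]{GPT25}, which amounts to the inequality $\hat\zeta\circ s\appr\hat\zeta$. That lemma is proved by induction over the Kleene approximants of $\gamma^\com$. It therefore depends on the continuity of the map defining $\gamma^\com$, which passes its argument through $\rho^\com$; since no continuity is postulated for $\rho^\com$, this has to be extracted from strong separation. The uniqueness argument needs neither the approximants nor this fact, and it yields an equation for every fixpoint of $\Phi$.
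\end{remark}

\section{Variable Binders}\label{sec:bind}

To treat the $\lambda$-calculus on presheaves, \cite[Section~7]{GPT25} changes the type of $\rho^\val$, and with it the definitions of $\gamma^\val$ and $\bar\xi$. Our proof inspects these three only in Lemma~\ref{lem:xi}, so only that lemma has to be revisited.

In this variant, $\CC$ has a closed monoidal structure $(I,\bullet,\multimap)$, with transposition $(-)^\flat\colon\CC(X\bullet Y,Z)\cong\CC(X,Y\multimap Z)$. The object $I$ of variables is a summand of $\Sv$. Every $\Sigma$-algebra is thereby an object of $I/\CC$, and every algebra morphism is a morphism of $I/\CC$. A pointed strength on the signature provides a morphism $\subst\colon A\bullet A\to A$, about which we need to know nothing further. The rules for values now have the type
\[
\rho^\val_{X,Y}\colon\Sv(X\times(X\multimap Y))\to D(X,\Ss(X+Y)),
\]
natural in $Y$ and dinatural in $X\in I/\CC$. Dinaturality says that for $h\colon X\to X'$ in $I/\CC$,
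\begin{equation}\label{eq:din-bind}
D(\id,\Ss(h+\id))\cdot\rho^\val_{X,Y}\cdot\Sv(\id\times(h\multimap\id))
=D(h,\id)\cdot\rho^\val_{X',Y}\cdot\Sv(h\times\id).
\end{equation}
With $j=[\Ss\inl,[\Ss\inl,u\cdot\inr]^\star]^\star$, one sets
\begin{align*}
\gamma^\val&=D(\id,\nabla^\star)\cdot\rho^\val_{A,A}\cdot\Sv\brks{\id,\subst^\flat},\\
\xi_{X,Y}&=Tj\cdot\rho^{\com\val}\cdot\Sc\bigl(\brks{\iota^\val\cdot\Sv\fst,\,\rho^\val_{\Ss X,Y}}\cdot\Sv(u\times\id),\ u\bigr),\\
\bar\xi&=T\nabla^\star\cdot\xi_{A,A}\cdot\Sc\bigl(\Sv\brks{\id,(\subst\cdot(\id\bullet m))^\flat},\ \id\bigr).
\end{align*}
Strong separation, $\gamma^\com$, $\hat\beta$ and $\hat\zeta$ are still given by~\eqref{eq:sep}, \eqref{eq:gamma}, \eqref{eq:beta} and~\eqref{eq:zeta}.

\begin{lemma}\label{lem:xi-bind}
With these definitions, $\bar\xi=r$.
\end{lemma}

The calculation is in Appendix~\ref{app:bind}. Lemma~\ref{lem:pat} and all of Section~\ref{sec:main} then apply verbatim, and we recover~\cite[Theorem~7.3]{GPT25}.

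\begin{theorem}\label{the:bind}
For every strongly separated law in the setting of this section, with $\omega$-continuous $T$ and $\chi$, we have $\hat\zeta=\hat\beta$.
\end{theorem}

\section{Conclusions and Further Work}

The abstract form of~\eqref{eq:star} rests on two invariance equations, $\hat\zeta\circ s=\hat\zeta$ and $\beta\circ Fs=\beta$. Both come from the commutation lemma. The first also uses the uniqueness of structural recursion, the principle that defines the small-step semantics in the first place. Order enters only at the end, through the chain $b\circ s^n$.

Since Proposition~\ref{pro:inv} holds for every monad, it remains available when iteration is not given by least fixpoints. It would be interesting to find conditions on an Elgot monad under which the big-step equation has a canonical solution that agrees with multi-step evaluation.

\appendix

\section{Omitted Proof}

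\subsection{Proof of Lemma~\ref{lem:xi-bind}}\label{app:bind}

The final calculation in the proof of Lemma~\ref{lem:xi} works for any $k\colon Y\to A$ and $d\colon V\to D(M,Y)$ that satisfy~\eqref{eq:shape}. Take
\[
Y=\Ss(M+A),\qquad k=[m,\id]^\star,\qquad
d=\rho^\val_{M,A}\cdot\Sv\brks{u,\,(m\multimap\id)\cdot\subst^\flat}.
\]
The first equation of~\eqref{eq:shape} is the definition of $\bar\xi$, because $\nabla^\star\cdot j=[m,k]^\star$ and $(\subst\cdot(\id\bullet m))^\flat=(m\multimap\id)\cdot\subst^\flat$. For the second, write $k=\nabla^\star\cdot\Ss(m+\id)$ and apply~\eqref{eq:din-bind} to the algebra morphism $m$:
\[
D(\id,k)\cdot d
=D(m,\nabla^\star)\cdot\rho^\val_{A,A}\cdot\Sv\brks{m\cdot u,\,\subst^\flat}
=D(m,\id)\cdot\gamma^\val.
\]
Hence $\bar\xi=r$.\qed

\end{document}
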